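\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of the Detection Thresholds for Sparse Uniformity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Mukherjee found the minimax thresholds for testing, from $n$ samples, whether a distribution on $d$ points is uniform or departs from uniformity in $s$ coordinates by at least $\varepsilon$ in $L_1$. We give a short, self-contained proof of their dense and sparse theorems. All four lower bounds follow from one inequality for a moment of order $t\in(1,2]$ of a likelihood ratio that factors over blocks. No truncation is needed, and the sharp constant comes from the choice of $t$. The upper bounds follow from Chebyshev's inequality and a crude Poisson tail estimate. The argument gives the sharp constant for $n\gg d\log d$, where the original required $n\gg d\log^3 d$. We also show that the original impossibility statements fail at the extreme signal strength, and we prove them in corrected form.
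\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Uniformity testing asks whether $n$ independent draws from a distribution $\bm p$ on $[d]=\{1,\ldots,d\}$ came from the uniform distribution $U$. Paninski \cite{Pan} settled the minimax rate against unrestricted $L_1$ alternatives. Bhattacharya and Mukherjee \cite{BM} studied the sparse version
\begin{equation}\label{eq:H}
H_0:\bm p=U\quad\text{versus}\quad H_1:\bm p\in\cP(s,\varepsilon):=\{\bm p:\ \|\bm p-U\|_0=s,\ \|\bm p-U\|_1\ge\varepsilon\},
\end{equation}
where $\bm p$ ranges over probability vectors. Throughout, $\alpha\in[0,1)$ is fixed and $s\le d$ is an integer with $s=(1+o(1))d^{1-\alpha}$. The parameters $n$ and $\varepsilon>0$ depend on $d$, the set $\cP(s,\varepsilon)$ is assumed non-empty, and limits are taken as $d\to\infty$.

A test $T\in\{0,1\}$ is based on the histogram $\bm Z=(Z_1,\ldots,Z_d)$ of the sample. Its risk is
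\[
\P_{H_0}(T=1)+\sup_{\bm p\in\cP(s,\varepsilon)}\P_{\bm p}(T=0),
\]
and $\cR_n$ denotes the infimum of the risk over all tests. Tests are \emph{asymptotically powerful} if their risk tends to $0$, and all tests are \emph{asymptotically powerless} if $\cR_n\to1$. We allow randomized tests. The results then hold for deterministic tests too, since replacing $T$ by $\bm 1\{\P(T=1\mid\bm Z)\ge\frac12\}$ at most doubles the risk.

The simplex constraint caps the signal strength. The next proposition, proved in Appendix~\ref{sec:app}, identifies the cap and shows that a signal attaining it can be detected from few samples.

\begin{ppn}\label{ppn:end}
The largest $\varepsilon$ for which $\cP(s,\varepsilon)$ is non-empty is $\varepsilon_{\max}=2(s-1)/d$. If $\varepsilon=\varepsilon_{\max}$ and $n=\lceil d^{\alpha}\log^2d\rceil$, then the test $\bm 1\{\max_jZ_j\ge\log d\}$ is asymptotically powerful.
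\end{ppn}

To our knowledge, the only existing proof of the thresholds for \eqref{eq:H} is the one in \cite{BM}. We simplify it as follows.
\begin{enumerate}
\item The lower bounds in \cite{BM} rest on three separate priors, hypergeometric overlap estimates, a truncated second moment, and a random correction that restores the total mass. Here they all come from Lemma~\ref{lm:moment}, applied to priors that lie exactly in $\cP(s,\varepsilon)$ and have product likelihood ratios.
\item The sharp upper bound in \cite{BM} uses Cram\'er-type tail asymptotics and solves a non-convex variational problem. Here a counting argument replaces the variational problem, and tail probabilities are needed only up to factors $d^{o(1)}$.
\end{enumerate}

Section~\ref{sec:results} states the theorems, Section~\ref{sec:outline} sets up and outlines the argument, and Section~\ref{sec:proofs} contains the proofs.

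\section{Main Results}\label{sec:results}

\subsection{Asymptotic Notations}
For positive sequences, $a\ll b$ and $b\gg a$ mean $a/b\to0$, while $a\lesssim b$ and $b\gtrsim a$ mean that $a/b$ is bounded. Every $o(1)$ below is uniform over the alternative.

\subsection{Statements of the Results}
Define
\[
\varepsilon_1=\Big(\frac{s}{n\sqrt d}\Big)^{\frac12},\qquad
\varepsilon_2=s\Big(\frac{2\log d}{nd}\Big)^{\frac12},\qquad
C(\alpha)=\begin{cases}\alpha-\frac12&\text{if }\frac12<\alpha<\frac34,\\[2pt](1-\sqrt{1-\alpha})^2&\text{if }\frac34\le\alpha<1.\end{cases}
\]

\begin{thm}[Dense regime]\label{thm:dense}
Let $0\le\alpha\le\frac12$.
\begin{enumerate}
\item For $n\gtrsim d^{\frac12+\alpha}$:
\begin{enumerate}
\item if $\varepsilon\gg\varepsilon_1$, asymptotically powerful tests exist;
\item if $\varepsilon\ll\varepsilon_1$, all tests are asymptotically powerless.
\end{enumerate}
\item For $n\ll d^{\frac12+\alpha}$, there is a sequence $\delta_d\to0$ such that all tests are asymptotically powerless when $d\varepsilon/s\le2-\delta_d$. In particular, they are powerless when $\limsup d\varepsilon/s<2$.
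\end{enumerate}
\end{thm}

\begin{thm}[Sparse regime]\label{thm:sparse}
Let $\frac12<\alpha<1$.
\begin{enumerate}
\item For $n\gg d\log d$:
\begin{enumerate}
\item if $\liminf\varepsilon/\varepsilon_2>\sqrt{C(\alpha)}$, asymptotically powerful tests exist;
\item if $\limsup\varepsilon/\varepsilon_2<\sqrt{C(\alpha)}$, all tests are asymptotically powerless.
\end{enumerate}
\item For $n\ll d\log d$, there is a sequence $\delta_d\to0$ such that all tests are asymptotically powerless when $d\varepsilon/s\le2-\delta_d$. In particular, they are powerless when $\limsup d\varepsilon/s<2$.
\end{enumerate}
\end{thm}

These are the two main theorems of \cite{BM}, with the two differences described next.

\begin{remark}[The sample size]
In \cite{BM}, Theorem~\ref{thm:sparse}~(1) assumes $n\gg d\log^3d$, which leaves a logarithmic gap with part (2). The statement above closes that gap.
\end{remark}

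\begin{remark}[The endpoint]
In \cite{BM}, part (2) of both theorems is stated under the condition $\limsup d\varepsilon/s\le2$. In that form it is false for every $\alpha$. The example in Proposition~\ref{ppn:end} has $d\varepsilon/s\to2$ and $n\ll\min\{d^{\frac12+\alpha},d\log d\}$, yet it admits a powerful test. So $\delta_d$ cannot be replaced by $0$. The prior in \cite{BM} has signal strength about $2(1-\delta)^3s/d$ with $\delta>0$ fixed, so the argument there addresses the strict inequality. Our part (2) covers that case and also signal strengths $(1-o(1))\varepsilon_{\max}$.
\end{remark}

Several of our ingredients are known. The constant $C(\alpha)$ and the cutoff in Section~\ref{sec:sparseub} come from the Gaussian mixture theory of Ingster \cite{Ing} and Donoho and Jin \cite{DJ}. Arias-Castro and Wang \cite{AW} carried that theory over to Poisson mixtures with means much larger than $\log d$, and Lemma~\ref{lm:tail} is essentially their moderate deviation lemma. Cai and Wu \cite{CW} and Kotekal \cite{Kot} treat i.i.d.\ mixtures through the Hellinger distance. Such mixtures fix neither the sparsity nor the total mass, so they are not priors on $\cP(s,\varepsilon)$.

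Hiding one signal in each of many disjoint groups is the independent blocks prior of sparse estimation \cite{Joh}. The moment inequality in Lemma~\ref{lm:moment} is that of von Bahr and Esseen \cite{vBE}, and we include its proof. Fractional moments of averaged likelihood ratios are also a standard tool in channel resolvability \cite{Hay}. The perturbation in Section~\ref{sec:denselb} extends Paninski's pairs \cite{Pan} to larger blocks. The idea of nearly emptying most perturbed cells, and the statistics behind the upper bounds, appear in \cite{BM}. Our contribution is the way these are combined. No result from these papers is used without proof.

\section{Proof Outline}\label{sec:outline}

We first pass to Poisson sampling. Let $\overline\cR_\nu$ be the minimax risk when the sample size is $N\sim\Pois(\nu)$, so that the counts $Z_j\sim\Pois(\nu p_j)$ are independent. A sample of size $n$ can simulate one of size $N$ on the event $N\le n$, and the reverse simulation is possible on $N\ge n$. Hence
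\[
\cR_n\le\overline\cR_\nu+2\P(N>n)\qquad\text{and}\qquad\overline\cR_\nu\le\cR_n+2\P(N<n).
\]
Take $\nu=n-n^{2/3}$ in the first inequality and $\nu=n+n^{2/3}$ in the second. By Chebyshev's inequality, the error terms vanish if $n\to\infty$. This is automatic in part (1) of both theorems. In part (2) we may first increase $n$ to $\max\{n,\lceil\log d\rceil\}$, since $\cR_n$ is non-increasing in $n$. None of the hypotheses changes when $n$ is multiplied by $1+o(1)$. It therefore suffices to prove the theorems for independent $Z_j\sim\Pois(np_j)$, and we work in this model in Sections~\ref{sec:outline} and~\ref{sec:proofs}.

Put
\[
\lambda=\frac nd,\qquad\mu_j=np_j,\qquad\Delta_j=\mu_j-\lambda,\qquad\theta=\frac{d\varepsilon}{s},\qquad\rho=\lambda\theta^2.
\]
Then $\sum_j\Delta_j=0$, and
\begin{equation}\label{eq:rho}
\Big(\frac{\varepsilon}{\varepsilon_1}\Big)^2=\frac{\rho s}{\sqrt d},\qquad\Big(\frac{\varepsilon}{\varepsilon_2}\Big)^2=\frac{\rho}{2\log d}.
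\end{equation}

\subsection{Proof Outline for Theorem \ref{thm:dense}}
The upper bound uses the usual $\chi^2$ statistic. For the lower bounds we hide blocks of about $k$ cells at independent locations. Within each block, mass is moved to one random cell. The total mass is then exactly one, and the perturbation has mean zero, which removes the linear term from the second moment. Taking $k=2$ gives part (1)(b), and letting $k\to\infty$ slowly gives part (2).

\subsection{Proof Outline for Theorem \ref{thm:sparse}}
Under an alternative above the threshold, either one cell deviates enough for a maximum test to see it, or a positive fraction of the $s$ cells deviate by almost $\varepsilon/s$. In the second case we count exceedances of a single cutoff. For part (1)(b) we hide single cells and bound the $t$-th moment of the likelihood ratio. This succeeds when $(\varepsilon/\varepsilon_2)^2$ stays below $\frac{\alpha t-1}{t(t-1)}$, and a suitable $t\in(1,2]$ makes this ratio equal to $C(\alpha)$. Part (2) is proved exactly as in the dense regime.

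\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{A Moment Criterion}
Write $s=k_1+\cdots+k_g$ with positive integers $k_i$. Let $\bm v_1,\ldots,\bm v_g$ be independent random vectors, with $\bm v_i$ taking finitely many values in $[-1,\infty)^{k_i}$. We call them \emph{admissible} if, always,
\[
v_{ij}\ne0\ \text{ for all }i,j,\qquad\sum_{i,j}v_{ij}=0,\qquad\sum_{i,j}|v_{ij}|=d\varepsilon.
\]
Let $m=\lfloor d/s\rfloor\ge d/(2s)$. Arrange $ms$ of the $d$ cells in an array with $m$ rows and $s$ columns, and cut the array into vertical strips of widths $k_1,\ldots,k_g$. In strip $i$ choose one row uniformly, independently of everything else, and give its cells the probabilities $(1+v_{ij})/d$ for $1\le j\le k_i$. Every other cell has probability $1/d$. For admissible vectors, this defines a prior on $\cP(s,\varepsilon)$.

The likelihood ratio of the chosen row of strip $i$, evaluated at i.i.d.\ $\Pois(\lambda)$ counts $Y_j$, is
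\[
\ell_i=\E_{\bm v_i}\prod_{j=1}^{k_i}e^{-\lambda v_{ij}}(1+v_{ij})^{Y_j},
\]
where $0^0=1$. Its moments can be computed from $\E z^{Y_j}=e^{\lambda(z-1)}$. In particular, $\E\ell_i=1$.

\begin{lem}\label{lm:moment}
Suppose that, for some admissible vectors and some fixed $t\in(1,2]$,
\begin{equation}\label{eq:crit}
m^{1-t}\sum_{i=1}^g\E|\ell_i-1|^t\to0.
\end{equation}
Then all tests are asymptotically powerless.
\end{lem}

\begin{proof}
Let $\ell_{ir}$ be $\ell_i$ evaluated at the counts in row $r$ of strip $i$. Under $H_0$ these variables are independent, and the likelihood ratio of the mixture is
\[
L=\prod_{i=1}^gL_i,\qquad L_i=1+\sum_{r=1}^m\frac{\ell_{ir}-1}{m}.
\]
The function $f(x)=|x|^t$ satisfies $|f'(x+u)-f'(x)|\le2t|u|^{t-1}$. Integrating in $u$ gives
\[
|x+y|^t\le|x|^t+f'(x)y+2|y|^t.
\]
So adding an independent centered variable $Y$ raises a $t$-th absolute moment by at most $2\E|Y|^t$. Adding the $m$ summands of $L_i$ one at a time gives $\E_{H_0}L_i^t\le1+2m^{1-t}\E|\ell_i-1|^t$. By independence and \eqref{eq:crit}, $\E_{H_0}L^t\le1+o(1)$.

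The convex function $\psi(x)=x^t-1-t(x-1)$ is non-negative on $[0,\infty)$ and vanishes only at $1$. Since $\E_{H_0}\psi(L)=\E_{H_0}L^t-1\to0$, we have $L\to1$ in probability under $H_0$. Every test $T$ has risk at least
\[
\E_{H_0}[T+(1-T)L]\ge\E_{H_0}\min\{1,L\},
\]
and the right side tends to $1$ by bounded convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense} (1)}

\subsubsection{Upper Bound}
Let $Q=\sum_j\{(Z_j-\lambda)^2-Z_j\}$ and $A=\sum_j\Delta_j^2$. The $j$-th summand of $Q$ equals
\[
\{(Z_j-\mu_j)^2-Z_j\}+2\Delta_j(Z_j-\mu_j)+\Delta_j^2.
\]
The first two terms are centered and uncorrelated, with variances $2\mu_j^2$ and $4\mu_j\Delta_j^2$. Since $\sum_j\mu_j^2=d\lambda^2+A$ and $\mu_j\le\lambda+\sqrt A$,
\[
\E Q=A,\qquad\Var Q\le2d\lambda^2+2A+4(\lambda+\sqrt A)A.
\]
Under $H_1$, the Cauchy--Schwarz inequality gives $A\ge A_0:=n^2\varepsilon^2/s$. The hypotheses give
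\[
A_0=(\varepsilon/\varepsilon_1)^2\lambda\sqrt d\gg\lambda\sqrt d\gtrsim1.
\]
Thus $\Var Q\ll A_0^2$ under $H_0$, and $\Var Q\ll A^2$ uniformly under $H_1$. By Chebyshev's inequality, the test $\bm 1\{Q\ge A_0/2\}$ is asymptotically powerful.\qed

\subsubsection{Lower Bound}\label{sec:denselb}
The following lemma will also give part (2) of both theorems. Set $\lambda_*=\sqrt d/s$ if $\alpha\le\frac12$, and $\lambda_*=\log d$ if $\alpha>\frac12$.

\begin{lem}\label{lm:block}
Let $k$ be an integer, possibly depending on $d$, with $2\le k\le s$. If $\theta\le2(1-1/k)$ and $k^2\rho\ll\lambda_*$, then all tests are asymptotically powerless.
\end{lem}

\begin{proof}
Let $g=\lfloor s/k\rfloor$ and write $s=k_1+\cdots+k_g$ with $k\le k_i<2k$. Take independent $J_i$, uniform on $[k_i]$, and put
\[
v_{ij}=c\,(k_i\bm 1\{j=J_i\}-1),\qquad c=\frac{d\varepsilon}{2(s-g)}\le\frac{\theta}{2(1-1/k)}\le\min\{1,\theta\}.
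\]
The entries of $\bm v_i$ are non-zero, are at least $-1$, and sum to zero. Also $\|\bm v_i\|_1=2c(k_i-1)$, and these norms add up to $d\varepsilon$. So the vectors are admissible.

If $\bm v_i'$ is an independent copy of $\bm v_i$, then $\E\ell_i^2=\E e^{X}$, where
\[
X=\lambda\langle\bm v_i,\bm v_i'\rangle=\lambda c^2k_i\,(k_i\bm 1\{J_i=J_i'\}-1).
\]
Here $\E X=0$ and $|X|\le x:=4k^2\rho$. Since $e^X\le1+X+x^2e^x$,
\[
\frac1m\sum_{i=1}^g\E(\ell_i-1)^2\le\frac{2s^2}{d}\,x^2e^x.
\]
If $\alpha\le\frac12$, then $x\ll\sqrt d/s\lesssim1$, so the right side tends to $0$. If $\alpha>\frac12$, then $x\ll\log d$, so the right side is at most $d^{1-2\alpha+o(1)}$ and again tends to $0$. Now apply Lemma~\ref{lm:moment} with $t=2$.
\end{proof}

Suppose $\varepsilon\ll\varepsilon_1$ and $n\gtrsim d^{\frac12+\alpha}$. The first condition says $\rho\ll\lambda_*$, by \eqref{eq:rho}, and the second says $\lambda\gtrsim\lambda_*$. Hence $\theta^2=\rho/\lambda\to0$, and Lemma~\ref{lm:block} with $k=2$ proves Theorem~\ref{thm:dense}~(1)(b).\qed

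\subsection{Proof of Theorem \ref{thm:sparse} (1)}
In this subsection $\lambda\gg\log d$. Put $\sigma=\sqrt{2\lambda\log d}$, so that $\sqrt\lambda\ll\sigma\ll\lambda$.

\subsubsection{Upper Bound}\label{sec:sparseub}
We use the following standard estimate, proved in Appendix~\ref{sec:app}.

\begin{lem}\label{lm:tail}
Let $Y\sim\Pois(\mu)$ with $\mu=(1+o(1))\lambda$, and let $x>0$ be fixed. Then $\P(Y\ge\mu+x\sigma)$ and $\P(Y\le\mu-x\sigma)$ are both $d^{-x^2+o(1)}$.
\end{lem}

Fix $a$ and $a'$ with $\sqrt{C(\alpha)}<a<a'<\min\{1,\liminf\varepsilon/\varepsilon_2\}$, and let $b=\min\{2a,1\}>a$. Then
\begin{equation}\label{eq:kappa}
\kappa:=1-\alpha-(b-a)^2>\frac{1-b^2}{2}\ge0.
\end{equation}
Indeed, if $a\le\frac12$, then $C(\alpha)<\frac14$, so $\alpha<\frac34$, and \eqref{eq:kappa} reads $a^2>\alpha-\frac12$. If $a>\frac12$, it reads $a>1-\sqrt{1-\alpha}$. This holds by the choice of $a$ when $\alpha\ge\frac34$, and because $1-\sqrt{1-\alpha}<\frac12$ when $\alpha<\frac34$.

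Let
\[
W=\#\{j:|Z_j-\lambda|\ge b\sigma\},\qquad q=\P_{H_0}(|Z_1-\lambda|\ge b\sigma)=d^{-b^2+o(1)}.
\]
As $W$ is a sum of independent indicators, $\Var W\le\E W$ under every $\bm p$. We reject $H_0$ if
\[
\max_j|Z_j-\lambda|\ge2\sigma\qquad\text{or}\qquad W-dq\ge\sqrt{dq}\,\log d.
\]
By Lemma~\ref{lm:tail} and Chebyshev's inequality, the Type I error is at most $d^{-3+o(1)}+(\log d)^{-2}$.

Now let $\bm p\in\cP(s,\varepsilon)$. For large $d$ we have $\sum_j|\Delta_j|\ge n\varepsilon=(\varepsilon/\varepsilon_2)s\sigma\ge a's\sigma$.

\smallskip
\noindent\emph{Case 1: $|\Delta_j|\ge3\sigma$ for some $j$.} Acceptance forces $|Z_j-\mu_j|\ge|\Delta_j|/3$. This has probability at most
\[
\frac{9(\lambda+|\Delta_j|)}{\Delta_j^2}\le\frac{\lambda}{\sigma^2}+\frac3\sigma\to0.
\]

\noindent\emph{Case 2: $|\Delta_j|<3\sigma$ for all $j$.} Let $K$ be the number of cells with $|\Delta_j|\ge a\sigma$. Then $a's\le3K+as$, so $K\ge(a'-a)s/3$. The Poisson law increases stochastically with its mean. Hence Lemma~\ref{lm:tail}, with $\mu=\lambda\pm a\sigma$ and $x=b-a$, shows that each of these $K$ cells is counted in $W$ with probability at least $d^{-(b-a)^2+o(1)}$. Each of the $d-s$ unperturbed cells is counted with probability $q$. Since $(b-a)^2<b^2$,
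\[
M:=\E_{\bm p}W-dq\ge Kd^{-(b-a)^2+o(1)}-sq\ge d^{\kappa+o(1)}.
\]
By \eqref{eq:kappa}, $M\gg1+\sqrt{dq}\,\log d$. For large $d$, the probability of acceptance is therefore at most
\[
\P_{\bm p}\Big(W-dq\le\frac M2\Big)\le\frac{4(dq+M)}{M^2}\to0.
\]
Both bounds are uniform in $\bm p$, which proves Theorem~\ref{thm:sparse}~(1)(a).\qed

\subsubsection{Lower Bound}
Fix $r$ with $\limsup(\varepsilon/\varepsilon_2)^2<r<C(\alpha)$. By \eqref{eq:rho}, $\rho\le2r\log d$ for large $d$, so $\theta^2=\rho/\lambda\to0$. Take $g=s$ strips of width one, with the deterministic values
\[
v_i=\frac{d\varepsilon}{2\lceil s/2\rceil}\ \text{ for }i\le\lceil s/2\rceil,\qquad
v_i=-\frac{d\varepsilon}{2\lfloor s/2\rfloor}\ \text{ for }i>\lceil s/2\rceil.
\]
Then $|v_i|=(1+o(1))\theta\to0$, and the $v_i$ are admissible for large $d$. For fixed $t\in(1,2]$,
\[
\E\ell_i^t=\exp\big\{\lambda\big((1+v_i)^t-1-tv_i\big)\big\}
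=\exp\Big\{(1+o(1))\frac{t(t-1)}2\rho\Big\}\le d^{\,t(t-1)r+o(1)}.
\]
Since $|\ell_i-1|^t\le1+\ell_i^t$ and $sm^{1-t}=d^{1-\alpha t+o(1)}$, the left side of \eqref{eq:crit} is at most
\begin{equation}\label{eq:exp}
d^{\,1-\alpha t+t(t-1)r+o(1)}.
\end{equation}
Choose $t=2$ if $\alpha<\frac34$, and $t=1/(1-\sqrt{1-\alpha})\in(1,2]$ if $\alpha\ge\frac34$. In both cases
\[
\alpha t-1=t(t-1)C(\alpha).
\]
(The two sides equal $2\alpha-1$ in the first case and $\sqrt{1-\alpha}$ in the second.) So the exponent in \eqref{eq:exp} tends to $t(t-1)(r-C(\alpha))<0$, and Lemma~\ref{lm:moment} proves Theorem~\ref{thm:sparse}~(1)(b).\qed

\subsection{Lower Bound in the Impossibility Regime}
In part (2) of either theorem, the hypothesis on $n$ says that $\lambda\ll\lambda_*$. Put
\[
k=\min\big\{s,\lceil(\lambda_*/\lambda)^{1/3}\rceil\big\},\qquad\delta_d=2/k.
\]
Then $k\to\infty$, so $\delta_d\to0$. If $\theta\le2-\delta_d=2(1-1/k)$, then $k^2\rho\le4k^2\lambda\ll\lambda_*$, and Lemma~\ref{lm:block} applies. This completes the proofs of Theorems~\ref{thm:dense} and~\ref{thm:sparse}.\qed

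\begin{thebibliography}{10}

\bibitem{AW} E. Arias-Castro and M. Wang. The sparse Poisson means model. \emph{Electron. J. Stat.}, 9:2170--2201, 2015.

\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.

\bibitem{BM} B. B. Bhattacharya and R. Mukherjee. Sparse uniformity testing. arXiv:2109.10481.

\bibitem{CW} T. T. Cai and Y. Wu. Optimal detection of sparse mixtures against a given null distribution. \emph{IEEE Trans. Inform. Theory}, 60:2217--2232, 2014.

\bibitem{DJ} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.}, 32:962--994, 2004.

\bibitem{Hay} M. Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. \emph{IEEE Trans. Inform. Theory}, 52:1562--1575, 2006.

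\bibitem{Ing} Yu. I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.}, 6:47--69, 1997.

\bibitem{Joh} I. M. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book manuscript, Stanford University.

\bibitem{Kot} S. Kotekal. Statistical limits of sparse mixture detection. arXiv:2104.02507.

\bibitem{Pan} L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54:4750--4755, 2008.

\end{thebibliography}

\appendix

\section{Technical Lemmas}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{ppn:end}]
If $\|\bm p-U\|_0=s$, then at most $s-1$ coordinates of $\bm p$ lie below $1/d$. Hence
\[
\|\bm p-U\|_1=2\sum_j\Big(\frac1d-p_j\Big)_+\le\frac{2(s-1)}d.
\]
Equality holds exactly when $s-1$ of the perturbed coordinates are $0$ and the remaining one is $s/d$.

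Now take $n=\lceil d^\alpha\log^2d\rceil$ in the multinomial model. Under every $\bm p\in\cP(s,\varepsilon_{\max})$, one count is binomial with mean $ns/d=(1+o(1))\log^2d$. By Chebyshev's inequality it exceeds $\log d$ with probability tending to one. Under $H_0$, let $i=\lceil\log d\rceil$. Since $n\le d$ for large $d$,
\[
\P_{H_0}\big(\max_jZ_j\ge i\big)\le d\binom ni d^{-i}\le\frac d{i!}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:tail}]
Let $h(u)=(1+u)\log(1+u)-u$, so that $h(u)=(1+o(1))u^2/2$ as $u\to0$. Because $\sigma\ll\mu$, we have $\mu h(y/\mu)=(x^2+o(1))\log d$ whenever $|y|=(x+o(1))\sigma$. Chernoff's bound shows that the two tails are at most $e^{-\mu h(\pm x\sigma/\mu)}=d^{-x^2+o(1)}$.

For the reverse inequality, the bound $i!\le e\sqrt i\,(i/e)^i$ gives
\[
\P(Y=i)\ge\frac{1}{e\sqrt i}\,e^{-\mu h((i-\mu)/\mu)}.
\]
Sum this over the $\lfloor\sqrt\mu\rfloor$ integers of the tail that are nearest to $\mu$. Since $\sqrt\mu\ll\sigma$, they satisfy $|i-\mu|=(x+o(1))\sigma$ and $i=(1+o(1))\mu$ uniformly. The sum is therefore $d^{-x^2+o(1)}$.
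\end{proof}

\end{document}
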